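\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\DeclareMathOperator{\Tr}{\mathbf{Tr}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Dimension-free Gram operator estimates\\ by complex Gaussian perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short, self-contained proof of Giulini's dimension-free bound for the robust estimation of a Gram operator in a separable Hilbert space, with the original estimator and the original constants. The idea is to perturb the parameter by a complex Gaussian vector instead of a real one. The usual majorant of the influence function then becomes the logarithm of the squared modulus of a polynomial. Averaging can only increase such a function, so there is no smoothing error to estimate. The proof also shows that retuning the estimator lowers the largest constant in the bound from $98.5$ to $8.52$.
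\end{abstract}

\tableofcontents

\section{Introduction}

Kernel principal component analysis and spectral clustering depend on the second moments of a random vector $X$ that takes its values in a separable Hilbert space $\mathcal H$. These moments are described by the Gram operator and its quadratic form,
\[
\mathcal G\theta=\E\bigl[\ip{\theta}{X}X\bigr],\qquad N(\theta)=\E\bigl[\ip{\theta}{X}^2\bigr],\qquad\theta\in\mathcal H.
\]
The problem is to estimate $N$ in all directions at once from $n$ independent copies of $X$.

For Gaussian data, Koltchinskii and Lounici \cite{KL} obtained sharp dimension-free bounds for the empirical operator. For heavy tails, Catoni \cite{Cat12} showed that the empirical mean is improved by an $M$-estimator whose influence function $\psi$ lies between $-\log(1-y+y^2/2)$ and $\log(1+y+y^2/2)$. PAC-Bayesian inequalities with Gaussian perturbations make such estimates uniform in a parameter \cite{AC}. In $\R^d$ this gives a bound on the relative error for $N(\theta)$ that depends on $d$ \cite{Cat16}; see also \cite{OsRu} for a computationally efficient estimator.

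Giulini \cite{Giu} removed the dimension. Her main result (Propositions 2.3 and 3.2 of \cite{Giu}, in the numbering of the arXiv version) assumes that every $\ip{\theta}{X}$ has kurtosis at most $\kappa$. It provides an estimator $\widehat N$ such that, with probability at least $1-2\epsilon$, for all unit vectors $\theta$,
\[
\biggl|\frac{N(\theta)\vee\sigma}{\widehat N(\theta)\vee\sigma}-1\biggr|
=\mathcal O\Biggl(\sqrt{\frac{\kappa}{n}\biggl(\frac{\Tr(\mathcal G)}{N(\theta)\vee\sigma}+\log\frac{\log n}{\epsilon}\biggr)}\Biggr)
\]
whenever the right-hand side is small. Here $\sigma$ is a threshold and $a\vee b=\max\{a,b\}$. The constants are explicit, and the confidence level enters through the nearly Gaussian term $\sqrt{2.032(\kappa-1)\log(\epsilon^{-1})/n}$. The exact form is recalled in section \ref{sec:finite}.

The main difficulty is that a PAC-Bayesian inequality controls the average of the empirical criterion around $\theta$, while the estimator uses its value at $\theta$. As $\psi$ is not convex, the two must be compared. In \cite[section 7.1]{Giu} this takes an auxiliary piecewise function, an approximate Jensen inequality, a symmetrization of the remainder, and a lemma that moves the remainder inside the logarithm. Catoni and Giulini \cite{CG} avoid the comparison by changing the estimator, which becomes a Gaussian integral. The bounds for truncated quadratic forms of Zhivotovskiy \cite{Zhi} and of Abdalla and Zhivotovskiy \cite{AZ} use a shorter approximate Jensen inequality. Oliveira and Rico \cite{OR} estimate the smoothing error directly. Oliveira, Rico and Thompson \cite{ORT} simplify that argument with Bousquet's inequality, but still need a bound on the error. These last four papers give operator norm bounds up to numerical constants, and the last three also handle contaminated samples.

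We show that the comparison can be made with no error at all. For real $y$,
\begin{equation}\label{eq:square}
1+y+\frac{y^2}{2}=\Bigl|1+\frac{1+\ii}{2}\,y\Bigr|^2 .
\end{equation}
When $y$ is a polynomial in $\theta$, the logarithm of the right-hand side is subharmonic on complex lines. Its value at $\theta$ is thus at most its average under a \emph{complex} Gaussian perturbation of $\theta$. What remains is to compute one second moment. We also shorten the deterministic half of the proof, where one factorized inequality replaces the study of the roots of two quadratics and the inversion of the resulting bounds.

The estimator, its grid of parameters, the optimization over that grid and the use of finite-dimensional projections are due to Giulini. The change of measure is the usual PAC-Bayesian one, and a translation followed by a mean value inequality is the classical way to bound point evaluations in the Fock space \cite{Zhu}. To our knowledge, the use of \eqref{eq:square} with complex perturbations is new. No result of the papers above is used in the proofs.

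Section \ref{sec:finite} defines the estimator and states the results in $\R^d$. Section \ref{sec:infinite} carries them to Hilbert spaces, and section \ref{sec:proofs} contains the remaining proofs.

\section{The finite-dimensional setting}\label{sec:finite}

Let $X_1,\dots,X_n$ be independent copies of $X\in\R^d$, let $G=\E[XX^\top]$ and $N(\theta)=\theta^\top G\theta$. We assume that $\kappa>1$ and $s_4>0$ are known constants such that
\begin{equation}\label{eq:moments}
\E\bigl[\ip{\theta}{X}^4\bigr]\le\kappa N(\theta)^2\quad\text{for all }\theta,\qquad\E\bigl[\|X\|^4\bigr]\le s_4^4 .
\end{equation}
In particular $N\le s_4^2$ on the unit sphere $\mathbb S$. Let $\psi:\R\to\R$ be any continuous non-decreasing function satisfying
\begin{equation}\label{eq:psi}
-\log(1-y+y^2/2)\le\psi(y)\le\log(1+y+y^2/2),\qquad y\in\R .
\end{equation}
The choice in \cite{Giu} is the odd function equal to $-\log(1-y+y^2/2)$ on $[0,1]$ and to $\log2$ on $[1,+\infty[$. For $\lambda>0$, put
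\[
r_\lambda(\theta)=\frac1n\sum_{i=1}^n\psi\bigl(\ip{\theta}{X_i}^2-\lambda\bigr).
\]
Fix $\epsilon\in\,]0,1/2[$. All the probability in the paper is contained in the following inequality.

\begin{prop}\label{prop:dev}
Let $\lambda,\beta>0$. With probability at least $1-2\epsilon$, for any $\theta\in\R^d$,
\begin{multline}\label{eq:dev}
\bigl|r_\lambda(\theta)-(N(\theta)-\lambda)\bigr|\le\frac12\E\bigl[(\ip{\theta}{X}^2-\lambda)^2\bigr]
+\frac4\beta\E\bigl[\ip{\theta}{X}^2\|X\|^2\bigr]\\
+\frac4{\beta^2}\E\bigl[\|X\|^4\bigr]+\frac{\beta\|\theta\|^2}{2n}+\frac{\log(\epsilon^{-1})}{n}.
\end{multline}
\end{prop}

\noindent The proof is in section \ref{sec:pfdev}.

\medskip
We now recall the estimator of \cite{Giu}. It is homogeneous of degree two, like $N$, so we take $\theta\in\mathbb S$. Put
\[
\rho_{\lambda,\theta}(t)=\lambda^{-1}r_\lambda\bigl(\sqrt{\lambda/t}\;\theta\bigr),\qquad
\widetilde N_\lambda(\theta)=\inf\{t>0:\rho_{\lambda,\theta}(t)\le0\}.
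\]
The function $\rho_{\lambda,\theta}$ is continuous and non-increasing, with limit $\psi(-\lambda)/\lambda<0$ at infinity. Hence $\widetilde N_\lambda(\theta)$ is finite, and it is a zero of $\rho_{\lambda,\theta}$ unless it equals $0$.

To choose $\lambda$, fix a threshold $\sigma\in[0,s_4^2]$ and a constant $c\ge2$. Assume that $n\ge72(2+c)\kappa^{1/2}$, since otherwise the final bound is infinite. Put
\[
A=(2+c)\kappa^{1/2}s_4^2,\qquad K=1+\Bigl\lceil2\log\frac{ns_4^2}{72A}\Bigr\rceil,\qquad
H(t)=\frac{(2+3c)s_4^4}{4At}+\log(K/\epsilon),
\]
and let $\Lambda=\{(\lambda_j,\beta_j):0\le j<K\}$, where
\[
t_j=s_4^2e^{-j/2},\qquad\lambda_j=\sqrt{\frac{2H(t_j)}{n(\kappa-1)}},\qquad\beta_j=\sqrt{2nAe^{1/4}t_j}.
\]
With each $(\lambda,\beta)\in\Lambda$ associate
\begin{gather*}
\xi=\frac{\kappa\lambda}2,\qquad\mu=(\kappa-1)\lambda+\frac A\beta,\qquad\tau(t)=\frac\beta{2nt},\\
\gamma=\frac{(\kappa-1)\lambda}2+\frac A\beta+\frac{(2+3c)s_4^4}{2\beta^2\lambda}+\frac{\log(K/\epsilon)}{n\lambda},
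\end{gather*}
and the non-increasing function
\[
B_{\lambda,\beta}(t)=\begin{cases}\dfrac{\gamma+\tau(t)}{1-\mu-\gamma-2\tau(t)}&\text{if }t>0\text{ and }\xi+\mu+\gamma+2\tau(t)<1,\\[2mm]+\infty&\text{otherwise.}\end{cases}
\]
The estimator is
\begin{equation}\label{eq:hatN}
\widehat N(\theta)=\widetilde N_{\widehat\lambda}(\theta),\qquad
(\widehat\lambda,\widehat\beta)\in\arg\min_{(\lambda,\beta)\in\Lambda}B_{\lambda,\beta}\bigl(\widetilde N_\lambda(\theta)\vee\sigma\bigr).
\end{equation}
In this notation Proposition \ref{prop:dev} takes the following form.

\begin{cor}\label{cor:dev}
With probability at least $1-2\epsilon$, for any $(\lambda,\beta)\in\Lambda$, $\theta\in\mathbb S$ and $t>0$,
\begin{equation}\label{eq:key}
\bigl|\rho_{\lambda,\theta}(t)-z\bigr|\le\xi z^2+\mu z+\gamma+\tau(t),\qquad\text{where }z=\frac{N(\theta)}t-1 .
\end{equation}
\end{cor}

\begin{proof}
Use Proposition \ref{prop:dev} with $\epsilon/K$ for each element of $\Lambda$, evaluate \eqref{eq:dev} at $\sqrt{\lambda/t}\,\theta$ and divide by $\lambda$. With $Y=\ip{\theta}{X}^2/t$, this gives
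\[
\bigl|\rho_{\lambda,\theta}(t)-z\bigr|\le\frac\lambda2\E\bigl[(Y-1)^2\bigr]+\frac4\beta\E\bigl[Y\|X\|^2\bigr]+\frac{4s_4^4}{\beta^2\lambda}+\tau(t)+\frac{\log(K/\epsilon)}{n\lambda}.
\]
Since $\E[Y]=1+z$ and $\E[Y^2]\le\kappa(1+z)^2$, we have
\[
\E\bigl[(Y-1)^2\bigr]\le\kappa z^2+2(\kappa-1)z+\kappa-1,\qquad\E\bigl[Y\|X\|^2\bigr]\le\kappa^{1/2}s_4^2(1+z).
\]
Finally $c\ge2$ gives $4\le2+c$ and $4\le(2+3c)/2$.
\end{proof}

The next two propositions are deterministic consequences of \eqref{eq:key}. The first gives an observable error bound and the second is the main result. A bound equal to $+\infty$ is understood to assert nothing.

\begin{prop}\label{prop:obs}
On the event of Corollary \ref{cor:dev}, for any $\theta\in\mathbb S$ and $(\lambda,\beta)\in\Lambda$,
\[
\biggl|\frac{N(\theta)\vee\sigma}{\widetilde N_\lambda(\theta)\vee\sigma}-1\biggr|\le B_{\lambda,\beta}\bigl(\widetilde N_\lambda(\theta)\vee\sigma\bigr).
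\]
\end{prop}

\begin{prop}\label{prop:main}
Define
\begin{gather*}
\zeta(t)=\cosh(1/8)\sqrt{2(\kappa-1)H(t)}+\cosh(1/4)\sqrt{2A/t},\\
B_*(t)=\begin{cases}\dfrac{n^{-1/2}\zeta(t)}{1-4n^{-1/2}\zeta(t)}&\text{if }t>0\text{ and }\bigl[6+(\kappa-1)^{-1}\bigr]\zeta(t)\le\sqrt n,\\[2mm]+\infty&\text{otherwise.}\end{cases}
\end{gather*}
With probability at least $1-2\epsilon$, for any $\theta\in\mathbb S$,
\begin{equation}\label{eq:main}
\biggl|\frac{N(\theta)\vee\sigma}{\widehat N(\theta)\vee\sigma}-1\biggr|\le B_*\bigl(N(\theta)\vee\sigma\bigr).
\end{equation}
\end{prop}

\noindent They are proved in sections \ref{sec:pfobs} and \ref{sec:pfmain}.

\medskip
Let us check that this contains the published constants. If $s_4^4=\E[\|X\|^4]$, Minkowski's inequality in an orthonormal basis $(e_k)$ gives
\[
s_4^2\le\sum_k\E\bigl[\ip{e_k}{X}^4\bigr]^{1/2}\le\kappa^{1/2}\Tr(G).
\]
(If $s_4$ is only an upper bound, one replaces $\Tr(G)$ below by an upper bound $T$ with $s_4^2\le\kappa^{1/2}T$.) The estimator of \cite{Giu} is \eqref{eq:hatN} with
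\[
c=\frac{15}{8\log(2)(\sqrt2-1)}\exp\Bigl(\frac{1+2\sqrt2}2\Bigr)\in[44.28,\,44.29].
\]
Then $2\cosh^2(1/8)\le2.032$, $(2+3c)/[4(2+c)]\le0.73$ and $2(2+c)\cosh^2(1/4)\le98.5$, so that
\[
\zeta(t)\le\zeta_*(t):=\sqrt{2.032(\kappa-1)\biggl(\frac{0.73\Tr(G)}t+\log(K)+\log(\epsilon^{-1})\biggr)}+\sqrt{\frac{98.5\,\kappa\Tr(G)}t}.
\]
Replacing $\zeta$ by $\zeta_*$ can only increase $B_*$, and \eqref{eq:main} then becomes, by homogeneity, Proposition 2.3 of \cite{Giu}. The large value of $c$ is the cost of the smoothing error there. We may take $c=2$ instead. This turns $0.73$ into $0.5$ and $98.5$ into $8.52$, and increases $K$ by at most $5$.

\medskip
The function $\widehat N$ need not be a quadratic form, but the same argument also estimates the matrix $G$. Let $\mathcal C$ be the set of symmetric matrices $0\le Q\le s_4^2\,\mathrm I$ such that all the inequalities \eqref{eq:key} hold with $\theta^\top Q\theta$ in place of $N(\theta)$. This set is determined by the sample.

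\begin{cor}\label{cor:Q}
Let $\sigma>0$. With probability at least $1-2\epsilon$, the set $\mathcal C$ contains $G$ and, for any $Q\in\mathcal C$ and $\theta\in\mathbb S$, the numbers $q=(\theta^\top Q\theta)\vee\sigma$ and $m=N(\theta)\vee\sigma$ satisfy
\[
|q-m|\le2\min\bigl\{mB_*(m),\,qB_*(q)\bigr\}.
\]
\end{cor}

\noindent The proof is in section \ref{sec:pfQ}. These are the bounds of \cite[Proposition 2.5]{Giu} without the discretization term, for constraints imposed in every direction. We do not revisit the computation of an estimator from a finite net.

\section{The infinite-dimensional setting}\label{sec:infinite}

Let $X$ now take its values in a separable Hilbert space $\mathcal H$ and satisfy \eqref{eq:moments}. The definitions of section \ref{sec:finite} involve only scalar products, so we keep them, with $\mathcal G$ in place of $G$ and self-adjoint operators in place of symmetric matrices.

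\begin{prop}\label{prop:hilbert}
All the results of section \ref{sec:finite} hold in $\mathcal H$, with the same constants.
\end{prop}

\begin{proof}
Only the proof of Proposition \ref{prop:dev} uses the finite dimension. Let $(\mathcal H_k)$ be an increasing sequence of finite-dimensional subspaces with dense union, and $\Pi_k$ the orthogonal projectors. Let $\mathcal A_k$ be the event that \eqref{eq:dev} holds for all $\theta\in\mathcal H_k$. For such $\theta$ we have $\ip{\theta}{\Pi_kX}=\ip{\theta}{X}$, and $\|\Pi_kX\|\le\|X\|$. Proposition \ref{prop:dev} applied to $\Pi_kX$ therefore shows that $\mathcal A_k$ has probability at least $1-2\epsilon$. These events decrease, so the same is true of their intersection. Both sides of \eqref{eq:dev} are continuous in $\theta$, so on this intersection \eqref{eq:dev} holds throughout $\mathcal H$.
\end{proof}

In \cite[Proposition 3.2]{Giu} the estimator is instead any limit point of $\widehat N(\Pi_k\theta)$, and $\sigma>0$ is assumed to satisfy $[6+(\kappa-1)^{-1}]\zeta_*(\sigma)\le\sqrt n$. In that case $B_*$ is continuous and at most $1/2$ on $[\sigma,+\infty[$. That version follows by applying \eqref{eq:main} to $\Pi_k\theta/\|\Pi_k\theta\|$ and letting $k$ tend to infinity.

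\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:dev}}\label{sec:pfdev}

Let $W\in\mathbb C^d$ be independent of the sample, its $2d$ real coordinates being independent with law $\mathcal N(0,\beta^{-1})$. We write $\E_W$ for integration in $W$ alone. For every real $\varphi$, the vector $e^{\ii\varphi}W$ has the same law as $W$.

\begin{lem}\label{lem:sub}
For any complex polynomial $P$ on $\mathbb C^d$ and any $\theta$,
\[
\log|P(\theta)|\le\E_W\log|P(\theta+W)|.
\]
\end{lem}

\begin{proof}
For $a,b\in\mathbb C$, the mean of $\log|a+be^{\ii\varphi}|$ over $\varphi\in[0,2\pi]$ is $\log(|a|\vee|b|)\ge\log|a|$; this is Jensen's formula in degree one. Splitting the polynomial $s\mapsto P(\theta+sW)$ into affine factors, we get
\[
\log|P(\theta)|\le\frac1{2\pi}\int_0^{2\pi}\log|P(\theta+e^{\ii\varphi}W)|\,\mathrm d\varphi.
\]
Integrate in $W$ and use rotation invariance. The integrals may be exchanged because $\log|P|\le|P|$, which is integrable.
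\end{proof}

Fix a sign $\pm$ and put $\omega=\pm(1+\ii)/2$. For $w\in\mathbb C^d$ and $x\in\R^d$, let $\ip wx=\sum_kw_kx_k$ and
\[
p(w,x)=1+\omega\bigl(\ip wx^2-\lambda\bigr),\qquad P(w)=\prod_{i=1}^np(w,X_i),\qquad h(w)=\E\bigl[|p(w,X)|^2\bigr]-1 .
\]
By \eqref{eq:square}, \eqref{eq:psi} and Lemma \ref{lem:sub}, for any $\theta\in\R^d$,
\begin{equation}\label{eq:one}
\pm\,n\,r_\lambda(\theta)\le\log|P(\theta)|^2\le\E_W\log|P(\theta+W)|^2 .
\end{equation}

Let $M(w)=|P(w)|^2e^{-nh(w)}$. For each $w$, independence gives $\E[M(w)]=[(1+h(w))e^{-h(w)}]^n\le1$. By Fubini's theorem and Markov's inequality, $\E_WM(W)\le\epsilon^{-1}$ with probability at least $1-\epsilon$. On this event, for any $\theta\in\R^d$, a translation of the Gaussian density gives
\[
\epsilon^{-1}\ge\E_W\Bigl[M(\theta+W)\exp\bigl(-\beta\ip{\theta}{\operatorname{Re}W}-\beta\|\theta\|^2/2\bigr)\Bigr].
\]
Taking logarithms and using Jensen's inequality,
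\begin{equation}\label{eq:two}
\E_W\log|P(\theta+W)|^2\le n\,\E_Wh(\theta+W)+\frac{\beta\|\theta\|^2}2+\log(\epsilon^{-1}).
\end{equation}

It remains to compute $\E_Wh(\theta+W)$. With $u=\ip\theta x$ and $Z=\ip Wx$,
\[
p(\theta+W,x)=p(\theta,x)+2\omega uZ+\omega Z^2 .
\]
By rotation invariance, $1$, $Z$ and $Z^2$ are orthogonal in $L^2$. Moreover $|\omega|^2=1/2$, $\E_W|Z|^2=2\|x\|^2/\beta$ and $\E_W|Z|^4=8\|x\|^4/\beta^2$. Hence
\begin{equation}\label{eq:three}
\E_W|p(\theta+W,x)|^2-1=\pm(u^2-\lambda)+\frac{(u^2-\lambda)^2}2+\frac{4u^2\|x\|^2}\beta+\frac{4\|x\|^4}{\beta^2}.
\end{equation}
Integrating \eqref{eq:three} against the law of $X$ gives $\E_Wh(\theta+W)$. Together with \eqref{eq:one} and \eqref{eq:two}, this bounds $\pm[r_\lambda(\theta)-(N(\theta)-\lambda)]$ by the right-hand side of \eqref{eq:dev}. A union bound over the two signs ends the proof. \qed

\subsection{Proof of Proposition \ref{prop:obs}}\label{sec:pfobs}

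From now on we work on the event of Corollary \ref{cor:dev} and fix $\theta\in\mathbb S$. For a given $(\lambda,\beta)\in\Lambda$ we write $N$, $\widetilde N$, $\rho$, $B$ for $N(\theta)$, $\widetilde N_\lambda(\theta)$, $\rho_{\lambda,\theta}$, $B_{\lambda,\beta}$, and we put $m=N\vee\sigma$ and $\widetilde m=\widetilde N\vee\sigma$.

\begin{lem}\label{lem:sign}
Let $s>0$ be such that $b=B(s)$ is finite.
\begin{itemize}
\item[\rm(a)] If $N\ge(1+b)s$, then $\widetilde N\ge N/(1+b)$.
\item[\rm(b)] If $s=\widetilde N$, then $N>(1-b)s$.
\end{itemize}
\end{lem}

\begin{proof}
Let $D=1-\mu-\gamma-2\tau(s)$, so that $\xi<D$, $\gamma+\tau(s)=Db$ and $\mu\le1-D-Db$. If $t\ge s$ and $z=N/t-1\ne0$, then \eqref{eq:key} gives
\[
|\rho(t)-z|<Dz^2+(1-D-Db)|z|+Db=|z|+D(|z|-1)(|z|-b).
\]
So $\rho(t)$ is non-zero and has the sign of $z$ whenever $|z|=b$ or $b\le|z|\le1$. For (a), take $t=N/(1+b)$. Then $z=b$, so $\rho(t)>0$ and $\widetilde N\ge t$. For (b), take $t=s$. If $N\le(1-b)s$, then $-1\le z\le-b$ and $\rho(s)<0$, whereas $\rho(\widetilde N)=0$.
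\end{proof}

Suppose that $b=B(\widetilde m)$ is finite. If $m>(1+b)\widetilde m$, then $m=N$, and (a) gives $\widetilde N>\widetilde m$, which is impossible. If $m<(1-b)\widetilde m$, then $\widetilde m=\widetilde N$, which contradicts (b). Hence $|m/\widetilde m-1|\le b$. \qed

\subsection{Proof of Proposition \ref{prop:main}}\label{sec:pfmain}

We may assume that $b_*=B_*(m)$ is finite. Put $\eta=n^{-1/2}\zeta(m)$, so that $\eta\le1/6$, $b_*\le1/2$ and $b_*=(1+4b_*)\eta$. By \eqref{eq:hatN} and Proposition \ref{prop:obs}, it is enough to find one $(\lambda,\beta)\in\Lambda$ for which $B(\widetilde m)\le b_*$.

\medskip\noindent{\bf Step 1.} We choose $(\lambda,\beta)$ such that
\begin{equation}\label{eq:tuned}
\gamma+\tau(m)\le\eta .
\end{equation}
Since $2A/(nm)\le\eta^2\le1/36$, we have $t_{K-1}\le72A/n\le m\le t_0$. So $|\log(t_j/m)|\le1/4$ for some $j$, and we take $(\lambda,\beta)=(\lambda_j,\beta_j)$. By the definition of $\beta_j$, the last two terms of $\gamma$ add up to $H(e^{1/4}t_j)/(n\lambda)\le H(m)/(n\lambda)$. Therefore
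\begin{align*}
\gamma+\tau(m)&\le\biggl[\frac{(\kappa-1)\lambda}2+\frac{H(m)}{n\lambda}\biggr]+\biggl[\frac A\beta+\frac\beta{2nm}\biggr]\\
&=\sqrt{\frac{2(\kappa-1)H(m)}n}\,\cosh\biggl(\frac12\log\frac{H(t_j)}{H(m)}\biggr)+\sqrt{\frac{2A}{nm}}\,\cosh\biggl(\frac12\log\frac{e^{1/4}t_j}m\biggr).
\end{align*}
As $H(t_j)/H(m)$ lies between $1$ and $m/t_j$, the first argument of $\cosh$ is in $[-1/8,1/8]$. The second is in $[0,1/4]$. This proves \eqref{eq:tuned}.

\medskip\noindent{\bf Step 2.} We show that $B(s)\le b_*$ for $s=m/(1+b_*)$. We have $\mu\le2\gamma$, $\xi\le[1+(\kappa-1)^{-1}]\gamma$ and $\tau(s)=(1+b_*)\tau(m)$. Thus \eqref{eq:tuned} gives
\[
\xi+\mu+\gamma+2\tau(s)\le\bigl[4+(\kappa-1)^{-1}\bigr]\eta<1,
\]
and $B(s)$ is finite. Since $2b_*^2\le b_*$, it also gives
\[
\gamma+\tau(s)+b_*\bigl[\mu+\gamma+2\tau(s)\bigr]\le(1+3b_*)\gamma+(1+b_*)(1+2b_*)\tau(m)\le(1+4b_*)\eta=b_*,
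\]
which is the inequality $B(s)\le b_*$.

\medskip\noindent{\bf Step 3.} If $m=\sigma$, then $\widetilde m\ge\sigma\ge s$. Otherwise $N=(1+b_*)s\ge(1+B(s))s$, and Lemma \ref{lem:sign}(a) gives $\widetilde N\ge s$. In both cases $B(\widetilde m)\le B(s)\le b_*$. \qed

\subsection{Proof of Corollary \ref{cor:Q}}\label{sec:pfQ}

On the event of Corollary \ref{cor:dev} we have $G\in\mathcal C$. Sections \ref{sec:pfobs} and \ref{sec:pfmain} use only \eqref{eq:key} and $0\le N\le s_4^2$, so they apply to every element of $\mathcal C$. By symmetry, it suffices to prove $|q-m|\le2mb_*$ when $b_*=B_*(m)$ is finite.

Take $(\lambda,\beta)$ as in Step 1 and $b=B(\widetilde m)\le b_*$. By Proposition \ref{prop:obs}, both $q$ and $m$ lie within $b\widetilde m$ of $\widetilde m$, so we need $b\widetilde m\le b_*m$. This is clear if $\widetilde m\le m$. Otherwise $b\le B(m)\le\eta/(1-3\eta)$ by \eqref{eq:tuned}, and $\widetilde m\le m/(1-b)$. Hence $b\widetilde m\le m\eta/(1-4\eta)=b_*m$. \qed

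\end{document}
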